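# Non-Cooperative Rational Synthesis in Concurrent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study concurrent games on graphs in which Player 0 commits to a strategy and the other players respond with a Nash equilibrium. The players observe the visited vertices but not each other's actions. The non-cooperative rational synthesis problem asks whether Player 0 can commit in such a way that his objective holds in every equilibrium. For LTL objectives and three or more players, its complexity was left open by Kupferman and Shenwald, between 2EXPTIME and 3EXPTIME. We show that it is 2EXPTIME-complete for any number of players, even when the transition function is given by a circuit. We also show that the problem is in NP for all fixed LTL objectives, and NP-hard for three players with reachability objectives. The polynomial dependence on the arena known for turn-based games therefore fails, unless P = NP. Finally, with transitions given by a circuit, the problem is EXPSPACE-complete for reachability, Büchi, co-Büchi, parity, Rabin, Streett and Muller objectives. Hardness holds even if all the players want to reach the same vertex.

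## 1 Introduction

In *reactive synthesis* [16], a system must satisfy its specification against every behavior of its environment. This is often more than is needed, since the environment may consist of agents that pursue their own goals. *Rational synthesis* [9] takes those goals into account. In its *non-cooperative* version [11], the system, called *leader*, fixes a strategy. The agents, called *followers*, may then settle on any Nash equilibrium, and the specification must hold in all of them. We call the resulting decision problem the *NRS problem*.

We consider this problem in *concurrent* games, where the players act simultaneously and strategies depend on the sequence of visited vertices. For LTL objectives, the encoding into Strategy Logic of [11] yields a 3EXPTIME algorithm (see [3, 12] for this bound). Kupferman and Shenwald [12] obtain 2EXPTIME algorithms, polynomial in the arena, for turn-based games and for concurrent games with two players. They leave open the concurrent case with three or more players.

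The difficulty of that case is that a deviation need not reveal its author. A leader who wants to destroy an unwanted equilibrium by rewarding a deviation may not know whom to reward. Moreover, he must destroy all unwanted equilibria with a single strategy.

**Contributions.** We settle the open case and determine how its complexity depends on the arena. Table 1 summarizes the results.

First, we prove that the NRS problem for LTL objectives is 2EXPTIME-complete for any number of players (Theorem 4.1). We reduce it to a zero-sum game in which *Prover* maintains a family of *claims*, each stating that some member of a set of followers can deviate profitably. Keeping only the strongest claims makes the family stabilize along every play. All claims can then be checked on the limit by one word automaton, which saves an exponential.

Second, we show that for fixed objectives the problem is in NP, and that it is NP-hard with only two followers (Theorem 5.1).

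Third, we consider *succinct* arenas, whose transition function is a circuit. They are natural when many players act at once, because a transition table is then exponentially large. The problem becomes EXPSPACE-complete, already for one reachability objective shared by all the players (Theorem 6.1). The proof uses the uncertainty about who deviated to store exponentially many letters.

*Table 1. Complexity of the NRS problem in concurrent games with three or more players.*

| Objectives | Arena | Complexity class |
|---|---|---|
| LTL | explicit or succinct | 2EXPTIME-complete |
| Fixed LTL formulas | explicit or succinct | NP, and NP-complete for three reachability formulas |
| Reachability, Büchi, co-Büchi, parity, Rabin, Streett, Muller | succinct | EXPSPACE-complete |

**Related Work.** Rational synthesis with classical ω-regular objectives is studied in [6] for turn-based games, and in [3] with subgame perfect equilibria. Concurrent games are treated in [7] under the assumption that *actions are visible*. In that model, the problem for reachability objectives is PSPACE-complete, and it is in P for a fixed number of players. Theorem 5.1 thus separates the two models, unless P = NP. Symbolic transition functions are considered in [13].

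Our proofs use several known techniques. Sets of *suspects* and the suspect game are due to Bouyer, Brenguier, Markey and Ummels [1], who use them to find one equilibrium. They are applied to cooperative synthesis in [12]. Certifying profitable deviations along the leader's strategy appears in [6, 7, 12]. A Challenger-Prover game in which Prover distributes a set of obligations among the successors of a vertex, and is judged on the limit of this set, is used by Bruyère, Fievet, Raskin and Tamines [2] for Pareto-optimal responses. Pruning a subset construction to an antichain is the method of [8], and the word game of Section 6.2 is a variant of the tiling games of Chlebus [5].

**Structure.** Section 2 defines the problem, and Section 3 restates it in terms of claims. Section 4 proves the 2EXPTIME bound. Fixed objectives are treated in Section 5 and succinct arenas in Section 6. Section 7 concludes.

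## 2 Preliminaries and Rational Synthesis Problem

We first fix notation and list the classical results that we use. We then define the problem and give an example.

### 2.1 Preliminaries

**Game Arena.** Player 0 is the leader and $F=\{1,\dots,k\}$, with $k\ge 1$, is the set of followers. An *arena* $G$ has a finite set $V$ of vertices, an initial vertex $v_0$, and a finite nonempty set $A_i(v)$ of actions for each player $i$ and vertex $v$. A *move* at $v$ is an element $b$ of $\mathrm{Mov}(v)=\prod_{i\in F}A_i(v)$. We write $b[i\mapsto c]$ for $b$ with its $i$th component replaced by $c$. The transition function gives a vertex $\delta(v,a,b)$ for each $a\in A_0(v)$ and $b\in \mathrm{Mov}(v)$.

Vertices and actions are always listed in the input. The arena is *explicit* if $\delta$ is a table and *succinct* if it is a Boolean circuit. In both cases $|\mathrm{Mov}(v)|\le 2^{|G|}$. At a *leader vertex* each follower has a single action. At a *sink* every player has a single action, and the successor is the sink itself.

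**Plays and Strategies.** It is convenient to call every sequence in $v_0V^\omega$ a *play* and every sequence in $v_0V^*$ a *history*, whether or not it follows transitions. For a play $\rho=v_0v_1\dots$ we write $\rho_{\le j}=v_0\dots v_j$. The sets of vertices occurring in $\rho$ at least once and infinitely often are $\mathrm{Occ}(\rho)$ and $\mathrm{Inf}(\rho)$.

A *strategy* of Player $i$ maps each history ending in $v$ to an action of $A_i(v)$. A *profile* $\tau$ consists of one strategy per follower. Equivalently, it maps histories to moves. A leader strategy $\sigma_0$ and a profile $\tau$ generate a unique play $\mathrm{out}(\sigma_0,\tau)$, their *outcome*.

**Objectives.** A *game* is an arena with an ω-regular objective $\Omega_i\subseteq V^\omega$ for each player. The *payoff* of a play $\rho$ is $\mathrm{pay}(\rho)=\{i \mid \rho\in\Omega_i\}$, and its set of *losers* is $\mathrm{Los}(\rho)=F\setminus\mathrm{pay}(\rho)$.

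LTL objectives are given by formulas $\psi_0,\dots,\psi_k$ over propositions labeling the vertices. Their total length is denoted by $\ell$, so that $k<\ell$. We call reachability, Büchi, co-Büchi, parity, Rabin, Streett and Muller objectives *classical* (see [10]). For these, $\mathrm{pay}(\rho)$ is computable in polynomial time from $\mathrm{Occ}(\rho)$ and $\mathrm{Inf}(\rho)$.

**Known Results.** We use the following facts.

- (K1) Turn-based zero-sum games with a Borel winning condition are determined [14].
- (K2) An LTL formula of length $n$ can be translated into a nondeterministic Büchi automaton with $2^{O(n)}$ states [17].
- (K3) A Büchi automaton with $n$ states can be translated into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities, in time polynomial in this number of states and in the alphabet size [15].
- (K4) Parity games are determined with memoryless strategies. With $N$ positions and $d$ priorities, they can be solved in time $N^{O(d)}$ [10].
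- (K5) EXPSPACE equals alternating exponential time [4].

### 2.2 Non-Cooperative Rational Synthesis Problem

A profile $\tau$ is a *$\sigma_0$-fixed Nash equilibrium* if no follower $i\in\mathrm{Los}(\mathrm{out}(\sigma_0,\tau))$ has a strategy $\tau_i'$ such that $\mathrm{out}(\sigma_0,\tau[i\mapsto\tau'_i])\in\Omega_i$. Such an equilibrium is *bad* if its outcome is not in $\Omega_0$.

**Definition 2.1.** Given a game, the *NRS problem* asks whether the leader has a strategy $\sigma_0$, called a *solution*, for which no $\sigma_0$-fixed Nash equilibrium is bad.

**Example 2.2.** Two followers each choose an action in $\{\alpha,\beta,x\}$ at $v_0$, where the leader has a single action.

- The moves $(\alpha,\alpha)$ and $(\beta,\beta)$ lead to a sink where nobody wins.
- The moves $(x,\alpha)$ and $(\beta,x)$ lead to the same leader vertex. There the leader selects one follower, who wins together with him.
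- All other moves lead to a sink where only the leader wins.

If actions were visible, rewarding the follower who played $x$ would be a solution. Here there is none. If the leader selects Follower 1 then $(\beta,\beta)$ is a bad equilibrium, and otherwise $(\alpha,\alpha)$ is. ∎

## 3 Useful Properties of Suspects and Claims

This section expresses the absence of bad equilibria as a conjunction of claims. It then orders claims by strength and gives each of them a step-by-step justification.

**Suspects.** We add to the followers a symbol $\star$, which stands for the possibility that nobody has deviated, and we let $F^\star=F\cup\{\star\}$. Adapting [1], we define

$$
\mathrm{Susp}(v,a,b,v')=\begin{cases}F^\star & \text{if }\delta(v,a,b)=v',\\ \{i\in F\mid \exists c\in A_i(v),\ \delta(v,a,b[i\mapsto c])=v'\}&\text{otherwise.}\end{cases}
$$

Given $\sigma_0$ and $\tau$, the set of suspects of a play $\rho=v_0v_1\dots$ is

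$$
\mathrm{Susp}(\rho)=\bigcap_{j\ge0}\mathrm{Susp}\big(v_j,\sigma_0(\rho_{\le j}),\tau(\rho_{\le j}),v_{j+1}\big).
$$

The outcome has suspect set $F^\star$, and no other play has $\star$ as a suspect. As strategies only read vertices, a follower $i$ is in $\mathrm{Susp}(\rho)$ exactly when $\rho=\mathrm{out}(\sigma_0,\tau[i\mapsto\tau_i'])$ for some $\tau'_i$.

**Claims.** A *claim* is a set $S\subseteq F^\star$. Its *goal* is

$$
\Gamma_S=\begin{cases}\bigcup_{i\in S}\Omega_i&\text{if }\star\notin S,\\ \Omega_0\cup\{\rho\mid\mathrm{Los}(\rho)\ne S\setminus\{\star\}\}&\text{if }\star\in S.\end{cases}
$$

Membership of $\rho$ in $\Gamma_S$ depends only on $\mathrm{pay}(\rho)$, and $\Gamma_\emptyset=\emptyset$. Given $\sigma_0$, a profile $\tau$ *refutes* $S$ if no play $\rho$ belongs to $\Gamma_{S\cap\mathrm{Susp}(\rho)}$. We say that $\sigma_0$ *honors* $S$ if no profile refutes it. Let $\mathcal F_0=\{L\cup\{\star\}\mid L\subseteq F\}$.

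**Lemma 3.1.** *A strategy $\sigma_0$ is a solution if and only if it honors every claim of $\mathcal F_0$.*

*Proof.* We unfold the statement that $\tau$ refutes $L\cup\{\star\}$. For the outcome, it says that $\Omega_0$ is violated and that the set of losers is $L$. For every other play, it says that no follower of $L$ who can produce this play by deviating wins on it. Hence $\tau$ refutes $L\cup\{\star\}$ exactly when it is a bad equilibrium whose set of losers is $L$. ∎

We write $S\preceq S'$, and call $S$ *stronger* than $S'$, if $S=S'$, or if $\star\notin S$ and $S\subseteq S'$. This is a partial order, for which $\mathcal F_0$ is an antichain.

**Lemma 3.2.** *Let $X=\mathrm{Susp}(v,a,b,v')$ and let $S\preceq S'$. Then*

1. $S\cap X\preceq S$,
2. $S\cap X\preceq S'\cap X$,
3. $\Gamma_S\subseteq\Gamma_{S'}$.

*Proof.* For (1), if $\star\in S\cap X$ then $X=F^\star$ and $S\cap X=S$. Otherwise the inclusion suffices.

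Items (2) and (3) are trivial when $S=S'$, so assume that $\star\notin S$ and $S\subseteq S'$. Then (2) is immediate. For (3), a play of $\Gamma_S$ is won by some follower $i\in S'$. It is therefore in $\Gamma_{S'}$ if $\star\notin S'$. If $\star\in S'$, its set of losers omits $i$ and so differs from $S'\setminus\{\star\}$. ∎

**Suspect Game.** Given $\sigma_0$ and a claim $S$, the *suspect game* for $S$ starts with history $v_0$ and current claim $S$. At a history $h$ ending in $v$ with current claim $T$, *Refuter* picks $b\in\mathrm{Mov}(v)$ and then *Defender* picks $v'\in V$. The history becomes $hv'$ and the claim becomes $T\cap\mathrm{Susp}(v,\sigma_0(h),b,v')$. The claim eventually stabilizes, and Defender wins if the resulting play is in the goal of its final value.

**Lemma 3.3.** *If $\sigma_0$ honors $S$, then Defender has a winning strategy in the suspect game for $S$.*

*Proof.* The winning condition is Borel, so otherwise Refuter has a winning strategy by (K1). Defender only picks vertices, and may pick any of them. Each history of $G$ thus determines exactly one finite run of the suspect game consistent with Refuter's strategy. Her next move defines a profile $\tau$. The final claim along a play $\rho$ is $S\cap\mathrm{Susp}(\rho)$, so $\tau$ refutes $S$, a contradiction. ∎

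## 4 2EXPTIME Membership

This section proves our main result. We construct a zero-sum game that works for arbitrary ω-regular objectives, and then solve it for LTL.

**Theorem 4.1.** *The NRS problem for concurrent games with LTL objectives is 2EXPTIME-complete, for explicit and for succinct arenas. If there is a solution, there is one with $2^{2^{O(\ell)}}$ memory states.*

### 4.1 Challenger-Prover Game

**Intuition.** Prover chooses the leader's actions and simultaneously plays Defender in all the suspect games. He is never told Refuter's move, since the leader's strategy must not depend on it. He must therefore answer all moves at once, by sending each claim to a successor for each move. Challenger then selects the successor where the game continues. When two comparable claims arrive at the same successor, only the stronger one is kept.

**Arena.** A position is a pair $(v,\mathcal F)$, where $v\in V$ and $\mathcal F$ is a $\preceq$-antichain of claims, called a *family*. A round proceeds as follows.

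1. Prover chooses an action $a\in A_0(v)$ and a *routing* $r\colon\mathcal F\times\mathrm{Mov}(v)\to V$.
2. Challenger chooses any $v'\in V$. The next position is $(v',\mathcal F')$, where $\mathcal F'$ is the set of $\preceq$-minimal elements of

$$
\{S\cap\mathrm{Susp}(v,a,b,v')\mid S\in\mathcal F,\ b\in\mathrm{Mov}(v),\ r(S,b)=v'\}.
$$

**Lemma 4.2.** *Along any run of this game, the family changes at most $2^{k+1}$ times.*

*Proof.* By Lemma 3.2(1), the downward closure of $\mathcal F'$ is included in that of $\mathcal F$. An antichain is the set of maximal elements of its downward closure, so the inclusion is strict whenever $\mathcal F'\ne\mathcal F$. There are $2^{k+1}$ claims. ∎

**Objective of Prover.** A run thus yields a play $\rho$ of $G$ and a final family $\mathcal F_\infty$. Prover wins if $\rho\in\Gamma_S$ for every $S\in\mathcal F_\infty$.

**Proposition 4.3.** *Prover has a winning strategy from $(v_0,\mathcal F)$ if and only if some leader strategy honors every claim of $\mathcal F$.*

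*Proof.* Assume first that Prover has a winning strategy. Challenger's choices are exactly the vertices, so each history $h$ of $G$ determines a unique finite run consistent with this strategy. Let $\mathcal F_h$ be its last family, and let $\sigma_0(h)$ and $r_h$ be the action and the routing that Prover chooses next. We show that $\sigma_0$ honors each $S\in\mathcal F$.

Fix a profile $\tau$. We build histories $h_j=v_0\dots v_j$ and claims $S_j\preceq T_j$ with $S_j\in\mathcal F_{h_j}$, starting from $S_0=T_0=S$. Let

$$
b_j=\tau(h_j),\quad v_{j+1}=r_{h_j}(S_j,b_j),\quad X_j=\mathrm{Susp}(v_j,\sigma_0(h_j),b_j,v_{j+1}),\quad T_{j+1}=T_j\cap X_j .
$$

By definition of the next family, some $S_{j+1}\in\mathcal F_{h_{j+1}}$ satisfies $S_{j+1}\preceq S_j\cap X_j$. Lemma 3.2 gives $S_{j+1}\preceq S_j$ and $S_{j+1}\preceq T_{j+1}$.

Let $\rho=v_0v_1\dots$. The claims $S_j$ stabilize on some $S_\infty\in\mathcal F_\infty$, and the claims $T_j$ stabilize on $S\cap\mathrm{Susp}(\rho)$. Since Prover wins, Lemma 3.2(3) gives

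$$\rho\in\Gamma_{S_\infty}\subseteq\Gamma_{S\cap\mathrm{Susp}(\rho)}.$$

Hence $\tau$ does not refute $S$.

Conversely, assume that $\sigma_0$ honors every claim of $\mathcal F$. By Lemma 3.3, fix a winning strategy of Defender for each of them. After a history $h$, Prover attaches to each claim $S$ of the current family a *record*. This is a finite run of one of these suspect games that is consistent with the fixed strategy, has history $h$, and has current claim $S$. Initially the record of $S$ is the run of length zero of its own suspect game.

Prover plays $\sigma_0(h)$, and lets $r(S,b)$ be Defender's answer to $b$ after the record of $S$. When Challenger picks $v'$, each claim $S'$ of the new family comes from at least one pair $(S,b)$ with $r(S,b)=v'$. Prover selects one such pair and calls $S$ the *parent* of $S'$. The record of $S'$ is that of $S$ extended by $b$ and $v'$.

Consider a run consistent with this strategy and a claim $S\in\mathcal F_\infty$. Once the family is constant, the parent of $S$ is a claim $S''\in\mathcal F_\infty$ with $S\preceq S''$. As $\mathcal F_\infty$ is an antichain, $S''=S$. From then on the successive records of $S$ extend one another. They form an infinite run of a suspect game, consistent with a winning strategy of Defender, whose play is $\rho$ and whose final claim is $S$. Therefore $\rho\in\Gamma_S$, and Prover wins. ∎

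### 4.2 Solving the Game for LTL Objectives

Whether a play belongs to all the goals of a family $\mathcal F$ is a condition on its payoff $p$. When it holds, we say that $p$ *satisfies* $\mathcal F$. There are doubly exponentially many families but only exponentially many payoffs. We therefore put the families in the alphabet of an automaton, and the payoffs in its states.

*Proof of Theorem 4.1.* The problem is 2EXPTIME-hard already with one follower [11, 12]. Indeed, if his objective is *true*, then every profile is an equilibrium and the problem is that of solving a zero-sum LTL game. Followers with a single action can be added freely.

For the upper bound, by Lemma 3.1 and Proposition 4.3 it suffices to decide whether Prover wins from $(v_0,\mathcal F_0)$. We view a run as a word whose letters are pairs of a valuation of the propositions of $\psi_0,\dots,\psi_k$ and a family.

For each $p\subseteq\{0,\dots,k\}$, (K2) gives a Büchi automaton with $2^{O(\ell)}$ states for

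$$\bigwedge_{i\in p}\psi_i\wedge\bigwedge_{i\notin p}\neg\psi_i .$$

We intersect it with a two-state Büchi automaton checking that, from some point on, $p$ satisfies the current family. The union of these $2^{k+1}$ automata has $2^{O(\ell)}$ states and accepts a run exactly when Prover wins it. By (K3), we obtain an equivalent deterministic parity automaton $\mathcal D$ with $2^{2^{O(\ell)}}$ states and $2^{O(\ell)}$ priorities. It does not depend on the arena.

The product of the Challenger-Prover game with $\mathcal D$ is a parity game in which Prover owns $|V|\cdot2^{2^{O(\ell)}}$ positions. At a position with vertex $v$, he has at most

$$|A_0(v)|\cdot|V|^{2^{k+1}\cdot|\mathrm{Mov}(v)|}$$

choices, each leading to a position of Challenger. As $|\mathrm{Mov}(v)|\le2^{|G|}$, this game can be built in doubly exponential time. It has exponentially many priorities, so it is solved in doubly exponential time by (K4).

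A memoryless winning strategy of Prover yields a solution that only remembers the current family and the state of $\mathcal D$. ∎

## 5 NP-Completeness for Fixed Objectives

The previous algorithm enumerates routings, so it is exponential in the arena even when the formulas are fixed. We now show that no polynomial algorithm exists unless P = NP. Fixing the formulas fixes the number of players, so a succinct arena can be made explicit in polynomial time.

**Theorem 5.1.** *For all fixed LTL formulas $\psi_0,\dots,\psi_k$, the NRS problem is in NP. It is NP-complete for $k=2$ and the reachability formulas $\psi_i=\Diamond p_i$.*

*Proof.* For fixed formulas, Prover owns $O(|V|)$ positions in the parity game of Section 4.2, and each of his choices has polynomial size. We guess a memoryless strategy, which suffices by (K4). The graph that it induces has polynomial size, and we check in polynomial time that all its reachable cycles satisfy the parity condition.

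For hardness, we generalize Example 2.2. Let $\varphi$ be a CNF formula. The arena has the vertex $v_0$, a leader vertex $x$ for each variable $x$, and four sinks $\mathsf{bad},\mathsf{ok},t_1,t_2$. At $x$, the leader chooses between $t_1$ and $t_2$. Follower $i$ wants to reach $t_i$, and the leader wants to reach $\{\mathsf{ok},t_1,t_2\}$.

At $v_0$ the leader has a single action, and each follower names a clause or a variable.

- For a clause $C$, the move $(C,C)$ leads to $\mathsf{bad}$.
- The move $(x,C)$ leads to $x$ if the literal $x$ occurs in $C$.
- The move $(C,x)$ leads to $x$ if the literal $\neg x$ occurs in $C$.
- Every other move leads to $\mathsf{ok}$.

The table has polynomial size. A strategy $\sigma_0$ matters only on the histories $v_0x$. It thus amounts to a valuation, where $x$ is true if the leader chooses $t_1$.

The leader loses only after a move $(C,C)$. From this move, Follower 1 can deviate profitably exactly when a positive literal of $C$ is true, and Follower 2 exactly when a negative literal of $C$ is true. So $(C,C)$ gives a bad equilibrium if and only if the valuation falsifies $C$. Hence there is a solution if and only if $\varphi$ is satisfiable. ∎

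## 6 EXPSPACE-Completeness for Succinct Arenas

A family may contain exponentially many claims. We show in this section that succinct arenas can use all of this information. We first prove the upper bound. We then introduce an EXPSPACE-hard word game and a few gadgets, from which we assemble the reduction.

**Theorem 6.1.** *For each kind of classical objective, the NRS problem on succinct arenas is EXPSPACE-complete. It is EXPSPACE-hard even if the objective of every player is to reach the same sink.*

### 6.1 EXPSPACE Membership

**Proposition 6.2.** *The NRS problem for classical objectives and succinct arenas is in EXPSPACE.*

*Proof.* We extend the positions of the Challenger-Prover game with the set $O$ of visited vertices and with a latest appearance record (see [10]). This record is a list of all the vertices. When $v$ is visited, the *hit set* $H$ consists of $v$ and the vertices before it in the list, and $v$ is moved to the front. From some point on every hit set is included in $\mathrm{Inf}(\rho)$, with equality infinitely often.

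We give a position priority $2|H|$ if the payoff computed from $\mathrm{Occ}=O$ and $\mathrm{Inf}=H$ satisfies the current family, and priority $2|H|+1$ otherwise. Since $O$ and the family stabilize, Prover wins exactly when the largest priority seen infinitely often is even.

Now stop the game when a position is first repeated, and decide it by the largest priority on the resulting cycle. This does not change the winner, because a memoryless winning strategy of either player only allows cycles of his parity.

By Lemma 4.2, the pair formed by the family and $O$ takes at most $2^{k+1}+|V|+1$ values along a run. The list and the hit set take at most $|V|!\cdot|V|$ values. The stopped game therefore has exponentially many rounds. A routing has exponential size, and the next position is computable from it in exponential time. An alternating machine can thus simulate the stopped game in exponential time, and we conclude by (K5), Lemma 3.1 and Proposition 4.3. ∎

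### 6.2 Succinct Word Game

An instance of the *word game* consists of an integer $n\ge1$ in unary, an alphabet $\Sigma$, two nonempty subsets $\Sigma_0,\Sigma_1\subseteq\Sigma$, and a list of constraints. Let $N=2^n$. We identify the *addresses* $0,\dots,N-1$ with strings of $n$ bits. A *cube* is a set of addresses obtained by fixing some of the bits.

In round $j=0,\dots,N-1$, the universal player picks a bit $c$ and then the existential player picks a letter $w_j\in\Sigma_c$. The existential player wins if the word $w$ respects all the constraints, which are of two kinds.

- A *unary* constraint consists of a cube and a letter $s$. It forbids $w_x=s$ for every $x$ in the cube.
- A *binary* constraint consists of a power of two $d$ and letters $s,s'$. It forbids $(w_x,w_{x+d})=(s,s')$ for every $x<N-d$.

**Lemma 6.3.** *Deciding whether the existential player wins the word game is EXPSPACE-hard.*

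*Proof.* By (K5), consider a one-tape alternating Turing machine running in exponential time. We may assume the following normal form. An existential or universal state $q$ has two distinct successor states $q^0,q^1$, and neither writes nor moves. The accepting and rejecting states idle forever. All other states write and move deterministically. On the given input, for some $M=2^m$ with $m$ polynomial, every branch halts within $M-1$ steps and stays in the cells $1,\dots,M-2$.

Let $n=2m$, and read $w$ as $M$ rows of length $M$. The letters are the following tiles, written (bottom, top, left, right), where $\gamma$ ranges over tape symbols:

- copy tiles $(\gamma,\gamma,-,-)$;
- arrival tiles $(\gamma,(q,\gamma),\overrightarrow q,-)$ and $(\gamma,(q,\gamma),-,\overleftarrow q)$;
- a tile $((q,\gamma),\gamma',-,\overrightarrow{q'})$ or $((q,\gamma),\gamma',\overleftarrow{q'},-)$ for each deterministic transition that writes $\gamma'$, enters $q'$ and moves right or left, respectively;
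- stationary tiles $((q,\gamma),(q',\gamma),-,-)$, where $q'\in\{q^0,q^1\}$, or $q'=q$ if $q$ is halting.

The set $\Sigma_c$ contains all tiles except those leading from a universal state $q$ to $q^{1-c}$.

Binary constraints with $d=1$ and $d=M$ require adjacent sides to match. Unary constraints require that the first and last columns contain the blank copy tile, that the bottom of the first row is the initial configuration, and that no bottom label of the last row contains the rejecting state. Polynomially many constraints suffice, as an interval of addresses is a union of $O(n)$ cubes.

In a word respecting the constraints, the top of each row is a successor configuration of its bottom. At a universal configuration, this successor is determined by the bit picked at the position of the head.

If the machine accepts, the existential player wins by following an accepting strategy. He can do so from left to right, because all tiles of a row except the one at the head are determined by the current configuration. If the machine rejects, the universal player wins by playing, throughout each row, the bit that a rejecting strategy prescribes for the current configuration. ∎

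### 6.3 Gadgets

Our arenas have at least three followers and two sinks $\top$ and $\bot$. Every player wants to reach $\top$. A bad equilibrium is then a profile whose outcome and unilateral deviations all avoid $\top$, that is, a profile refuting the claim $F$. By Proposition 4.3, *there is a solution if and only if Prover wins from $(v_0,\{F\})$.* From now on we reason in the Challenger-Prover game. No claim contains $\star$, so $\preceq$ is inclusion.

Prover wins once the family is empty, or once $\top$ is reached with only nonempty claims. He loses if he sends a claim to $\bot$ or creates the empty claim, since Challenger can then follow that claim forever. We call such a routing a *blunder*, and we assume that Prover avoids blunders whenever he can. At a leader vertex, he therefore chooses a successor and the whole family moves there.

A family *covers* a set $T\subseteq F$ if one of its claims is included in $T$. Discarding non-minimal claims does not change which sets are covered.

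**Rule Vertices.** A *rule* $R$ assigns a set $R(u)\subseteq F$ to each vertex $u\neq\bot$. Sets that we do not mention are empty. A *rule vertex* is specified by a nonempty list of rules. At this vertex the leader has a single action, and each follower names either a rule of the list or a vertex. The transitions are as follows.

- If all followers name the same rule $R$, the successor is $\bot$. We denote this move by $b_R$.
- If all followers except exactly one, say $i$, name the same rule $R$, the successor is $u$ when $i$ names a vertex $u\ne\bot$ with $i\in R(u)$. Otherwise it is $\bot$.
- In all other cases the successor is $\top$.

This function is computed by a circuit of polynomial size.

**Lemma 6.4.** *At a rule vertex, the suspect set of the move $b_R$ and a vertex $u\ne\bot$ is $R(u)$. For every move not of the form $b_R$, all followers except at most one are suspects for $\top$.*

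*Proof.* The first statement is the second case of the definition. A move of the third case leads to $\top$, so every follower is a suspect. In a move of the second case, any follower $j\ne i$ can name a vertex. Then $i$ and $j$ do not name $R$, while $j$ and a third follower name no other rule. The new move thus falls in the third case. ∎

Consequently, for each claim $S$ and each rule $R$, Prover must pick a vertex $u$ and send $S\cap R(u)$ to $u$. If all claims have at least two elements, he has no other obligation, as he can route all remaining moves to $\top$. We use two special cases.

- A *Challenger vertex* has, for each intended successor $u$, a rule with $R(u)=F$. The family is copied to all these successors, and Challenger selects one.
- A *filter* for $D\subseteq F$ with successor $u$ has a single rule, with $R(\top)=D$ and $R(u)=F$. Prover can dispose of the claims that meet $D$, and the others must go to $u$.

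**Tests.** The followers will include *address followers* $(p,0)$ and $(p,1)$ for each bit position $p<n$. An address $x$ is represented by $[x]=\{(p,x_p)\mid p<n\}$.

A *pattern* consists of a set $I$ of bit positions and of one or two sets $T_t\subseteq F$ disjoint from $I\times\{0,1\}$. For $y\in\{0,1\}^I$, let $T_t[y]=T_t\cup\{(p,y_p)\mid p\in I\}$. A family *violates* the pattern if, for some $y$, it covers all the sets $T_t[y]$.

**Lemma 6.5.** *For every nonempty list of patterns there is a gadget of polynomial size, called a test, with the following properties. If the family entering it violates a pattern, then Challenger wins. If it violates none and all its claims have at least two elements, then Prover wins.*

*Proof.* Challenger first selects a pattern. Then, for each $p\in I$ in turn, he selects a bit $y_p$, and the game goes through a filter for $\{(p,1-y_p)\}$. The two filters for $p$ have the same successor, so the gadget has polynomial size. Prover then selects an index $t$ at a leader vertex. The gadget ends with a rule vertex whose only rule is

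$$R(\top)=F\setminus\big(T_t\cup(I\times\{0,1\})\big).$$

A claim has no opportunity to go to $\top$ exactly when it is included in $T_t[y]$. If a pattern is violated, Challenger selects it together with a suitable $y$, and Prover must blunder whichever $t$ he selects. Otherwise Prover sends every claim to $\top$ at the first opportunity, and selects an index $t$ such that the entering family does not cover $T_t[y]$. ∎

We will test conditions of the form "for no $x$ are both $[x]\cup T$ and $[x+d]\cup T'$ covered", where $T$ and $T'$ contain no address follower. For $d=0$, this is a single pattern.

For $d=2^e$, at most $n$ patterns suffice. Indeed, if $x+d<N$, there is a unique $p\ge e$ such that the bits $e,\dots,p-1$ of $x$ are 1 and its bit $p$ is 0. The address $x+d$ is obtained by flipping these bits. We use one pattern for each $p$, with $I$ the set of all other positions.

### 6.4 EXPSPACE-Hardness

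We now reduce the word game to the NRS problem.

**Intuition of the Reduction.** Each address has a *clock* claim and a *cell* claim. Prover can only finish after getting rid of all the clocks. He may drop a clock only if the previous one is already gone, and only if he simultaneously writes a letter at that address. Writing shrinks the cell claim, so it cannot be undone. Challenger enforces these conditions by threatening to enter a test.

**Followers and Claims.** The followers are the $2n$ address followers, the letters of $\Sigma$, and three further followers $\mathsf{clk}$, $\mathsf{run}$ and $\mathsf{cell}$. For an address $x$ and a letter $s$, we define

$$
\begin{aligned}
C_x&=[x]\cup\{\mathsf{clk},\mathsf{run}\} &&\text{(clock)}, &\qquad D_x&=[x]\cup\{\mathsf{clk}\} &&\text{(dropped clock)},\\
B_x&=[x]\cup\{\mathsf{cell}\}\cup\Sigma &&\text{(blank cell)}, &\qquad W_{x,s}&=[x]\cup\{\mathsf{cell},s\} &&\text{(written cell)}.
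\end{aligned}
$$

**Initialization.** The arena starts with a chain of $n+1$ rule vertices. Each has two rules, which both lead only to the next vertex. For each position $p$, one vertex uses the sets $F\setminus\{(p,0)\}$ and $F\setminus\{(p,1)\}$. At the last vertex, both sets contain all address followers. One also contains $\mathsf{clk}$ and $\mathsf{run}$, and the other also contains $\mathsf{cell}$ and $\Sigma$.

The chain ends at a vertex $\mathsf{loop}$, and it turns $\{F\}$ into the family of all claims $C_x$ and $B_x$.

**Main Loop.** At the leader vertex $\mathsf{loop}$, Prover either enters the test $\mathsf{final}$ or starts an iteration. In an iteration, Challenger selects a bit $c$ at a Challenger vertex, and then Prover selects a letter $s\in\Sigma_c$ at a leader vertex. The game reaches a rule vertex $u_s$ with the following four rules.

| Rule | $R(\top)$ | $R(\mathsf{loop})$ | $R(\mathsf{audit})$ | Purpose |
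|---|---|---|---|---|
| $R_1$ | $\{\mathsf{cell}\}$ | $F$ | $F\setminus\{\mathsf{run}\}$ | keep or drop each clock |
| $R_2$ | $\{\mathsf{cell}\}$ | $\emptyset$ | $F$ | report all current clocks |
| $R_3$ | $\{\mathsf{clk}\}$ | $F$ | $\emptyset$ | keep all cells |
| $R_4$ | $\{\mathsf{clk}\}$ | $(F\setminus\Sigma)\cup\{s\}$ | $F$ | write each cell or report it |

The test $\mathsf{audit}$ checks that

- (A1) for no $x$ are both $D_x$ and $B_x$ covered;
- (A2) for no $x$ are both $C_x$ and $D_{x+1}$ covered.

The test $\mathsf{final}$ checks that

- no $C_x$ is covered;
- for each unary constraint with letter $s$, no $W_{x,s}$ with $x$ in its cube is covered;
- for each binary constraint $(d,s,s')$, the sets $W_{x,s}$ and $W_{x+d,s'}$ are never both covered.

Both tests have polynomially many patterns, so the succinct arena can be built in polynomial time.

**Proposition 6.6.** *Prover wins from $(v_0,\{F\})$ if and only if the existential player wins the word game.*

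*Proof.* Assume that the existential player has a winning strategy. Prover simulates one round of it per iteration. After $j$ iterations, the family at $\mathsf{loop}$ is

$$\{C_x,B_x\mid x\ge j\}\cup\{W_{x,w_x}\mid x<j\}.$$

In the next iteration he answers Challenger's bit with the letter $s=w_j$ given by the strategy, and routes the claims at $u_s$ as follows.

- Cells go to $\top$ under $R_1$ and $R_2$, and clocks go to $\top$ under $R_3$ and $R_4$.
- Under $R_1$, the clock $C_j$ goes to $\mathsf{audit}$, where it becomes $D_j$. The other clocks go to $\mathsf{loop}$.
- Under $R_2$ all clocks go to $\mathsf{audit}$, and under $R_3$ all cells go to $\mathsf{loop}$.
- Under $R_4$, the cell $B_j$ goes to $\mathsf{loop}$, where it becomes $W_{j,s}$. The other cells go to $\mathsf{audit}$.

All claims outside $\top$ have at least two elements, so he routes the remaining moves to $\top$ by Lemma 6.4.

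The family at $\mathsf{audit}$ covers $D_x$ only for $x=j$. It does not cover $B_j$, nor $C_{j-1}$ when $j>0$. Prover therefore wins there by Lemma 6.5. At $\mathsf{loop}$, the claim $B_j$ is discarded in favor of $W_{j,s}$, which gives the announced family for $j+1$. After $N$ iterations, Prover enters $\mathsf{final}$. He wins there because no clock remains and $w$ respects the constraints.

Conversely, assume that the existential player does not win. The word game is finite, so the universal player has a winning strategy. Challenger maintains an index $j\le N$ and a run of the first $j$ rounds consistent with this strategy, with letters $w_0,\dots,w_{j-1}$. His invariant is that the family at $\mathsf{loop}$ covers

- $C_x$ for all $x\ge j$,
- $B_x$ for all $x$,
- $W_{x,w_x}$ for all $x<j$.

It holds initially with $j=0$. In each iteration, Challenger selects the bit prescribed for round $j$, or any bit if $j=N$. Let $s$ be Prover's letter. If the family sent to $\mathsf{audit}$ violates (A1) or (A2), Challenger goes there and wins. Otherwise he goes to $\mathsf{loop}$, and we check the invariant.

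A claim included in some $B_x$ does not contain $\mathsf{clk}$, so $R_3$ sends it to $\mathsf{loop}$. The sets $B_x$ and $W_{x,w_x}$ thus remain covered.

For each $x\ge j$, fix a claim $S_x\subseteq C_x$ of the family. It does not contain $\mathsf{cell}$, so $R_2$ sends it to $\mathsf{audit}$, where $C_x$ is therefore covered. By (A2), no $D_x$ with $x>j$ is covered at $\mathsf{audit}$. Hence for $x>j$, Prover sends $S_x$ to $\mathsf{loop}$ under $R_1$. If $j=N$, or if he does the same with $S_j$, the invariant holds with the same $j$.

Otherwise $D_j$ is covered at $\mathsf{audit}$, so by (A1) $B_j$ is not. A claim included in $B_j$ must then go to $\mathsf{loop}$ under $R_4$, where it becomes a subset of $W_{j,s}$. Challenger sets $w_j=s$, which is a legal answer to his bit, and the invariant holds for $j+1$.

If Prover iterates forever, then $\top$ is never reached and the family is never empty, so he loses. If he enters $\mathsf{final}$ with $j<N$, then $C_j$ is covered. If he enters it with $j=N$, then $w$ breaks a constraint and all sets $W_{x,w_x}$ are covered. In both cases a pattern is violated, and Challenger wins by Lemma 6.5. ∎

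*Proof of Theorem 6.1.* Membership is Proposition 6.2. Hardness for the common objective of reaching $\top$ follows from Lemma 6.3 and Proposition 6.6. Since $\top$ is a sink, this objective is also a Büchi, co-Büchi, parity, Rabin, Streett and Muller objective of polynomial size. ∎

A concurrent game may have no equilibrium, so a strategy can be a solution vacuously. Our results do not depend on this possibility.

**Remark 6.7.** Theorems 4.1, 5.1 and 6.1 still hold if a solution must also admit at least one $\sigma_0$-fixed Nash equilibrium.

For the upper bounds, Prover first announces a set $L\subseteq F$ and initializes an additional component $T=L\cup\{\star\}$. In each round he also proposes a move $b$, and $T$ is intersected with $\mathrm{Susp}(v,a,b,v')$. If the final value of $T$ contains $\star$, he must ensure that $\mathrm{Los}(\rho)=L$. Otherwise he must ensure that none of its members wins. His proposals form a profile, and as in Lemma 3.1 the new condition says exactly that this profile is an equilibrium with losers $L$. The component $T$ only shrinks, and the condition depends only on its limit and on the payoff. The three algorithms therefore apply with the same bounds.

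For the lower bounds, every profile is an equilibrium in the reduction of Theorem 4.1. In the two other reductions, we add an initial vertex at which the followers vote. If all vote yes, the play goes to a sink where everybody wins, and otherwise the original game starts. Voting yes unanimously is an equilibrium. A unanimous no cannot be overturned by one follower, so bad equilibria exist exactly when they did before.

## 7 Conclusion

We have shown that non-cooperative rational synthesis for LTL objectives is 2EXPTIME-complete in concurrent games with any number of players. The algorithm tracks an antichain of claims, which stabilizes along every play. Hiding the actions thus does not raise the overall complexity for LTL, but it does affect the dependence on the arena. The problem is NP-complete for three players with fixed reachability formulas, and EXPSPACE-complete for classical objectives on succinct arenas.

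Two questions remain. Our EXPSPACE lower bound uses the fact that Prover loses by waiting forever, so it does not apply to safety objectives. We have also not considered subgame perfect equilibria, which are treated in [3] for turn-based games.
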